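\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=0.9in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{float}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\col}{\operatorname{col}_2}
\newcommand{\ew}{\operatorname{ew}}

\title{The Two-Colouring Number of Locally Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{two-colouring number} of a graph is an ordering parameter that bounds its acyclic and degenerate list chromatic numbers. In 2009, Kierstead, Mohar, \v{S}pacapan, Yang, and Zhu showed that it is at most 9 for planar graphs. In 2018, Dvo\v{r}\'ak, Kabela, and Kaiser obtained the optimal planar bound of 8. We determine the optimal bound for locally planar graphs on every surface: it is 8 for the projective plane and 9 for each surface of Euler genus $g\geq 2$. No assumption on the edge-width is needed when $g\leq 2$. For larger $g$, edge-width of order $\log g$ suffices, and this order is best possible.
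\end{abstract}

\section{Introduction}

Let $v_1,\dots,v_n$ be an ordering of the vertices of a finite simple graph $G$. For $i<j$, we say $v_i$ \emph{reaches} $v_j$ if these vertices are adjacent or have a common neighbour $v_h$ with $h<i$. The \emph{two-colouring number} $\col(G)$, also called the strong $2$-colouring number, is the least $k$ such that in some ordering every vertex reaches at most $k-1$ others. (The usual definition reads the ordering backwards.) The parameter has its origins in the work of Chen and Schelp \cite{CS} on Ramsey numbers and of Kierstead and Trotter \cite{KT} on the game chromatic number.

One reason to study it is a conjecture of Borodin. A proper colouring is \emph{degenerate} if for every $j\geq1$, any $j$ colour classes together induce a $(j-1)$-degenerate graph. The case $j=2$ says that the colouring is \emph{acyclic}. Borodin proved that planar graphs have acyclic $5$-colourings \cite{Bor79}, and conjectured in 1976 that they have degenerate $5$-colourings \cite{Bor76}. We call a graph \emph{degenerately $k$-list-colourable} if it has a degenerate colouring from every assignment of lists of size $k$.

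\begin{obs}[see \cite{KMSYZ}]\label{obs:deg}
Every graph $G$ is degenerately $\col(G)$-list-colourable.
\end{obs}

Indeed, colour an optimal ordering from last to first, giving each vertex a colour not used on the vertices it reaches. The later neighbours of any vertex then have distinct colours. Hence the first vertex of a subgraph with $j$ colours has degree at most $j-1$ in that subgraph.

Rautenbach \cite{Rau} found degenerate $18$-colourings of planar graphs. Kierstead, Mohar, \v{S}pacapan, Yang, and Zhu \cite{KMSYZ} reduced the number of colours to nine by proving that $\col(G)\leq 9$ for planar $G$. The exact planar value was found later.

\begin{thm}[Dvo\v{r}\'ak, Kabela, and Kaiser \cite{DKK}]\label{thm:DKK}
Every planar graph $G$ has $\col(G)\leq 8$, and this bound is attained.
\end{thm}

We are concerned with other surfaces, for which we follow the terminology of \cite{MT}. Throughout, \emph{genus} means Euler genus. Since $\col(G)\geq\chi(G)$, any bound that holds for all graphs on a surface must grow with the genus. Mohar and \v{S}pacapan \cite{MS} showed that $O(g^{3/5})$ colours suffice for degenerate list colouring in genus $g$.

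The dependence on the genus often disappears when short cycles are contractible. The \emph{edge-width} $\ew(G)$ of an embedded graph is the length of its shortest non-contractible cycle, and is infinite if there is none. Graphs whose edge-width is large in terms of the surface are called \emph{locally planar}. They are $5$-colourable by a theorem of Thomassen \cite{Tho}, and $5$-list-colourable by a theorem of DeVos, Kawarabayashi, and Mohar \cite{DKM}. Postle and Thomas \cite{PT} showed that edge-width logarithmic in the genus is enough for both results. Kawarabayashi and Mohar \cite{KM} proved that locally planar graphs are acyclically $7$-colourable. More recently, Postle, Smith-Roberge, and Vicenzo \cite{PSV} proved that they are acyclically $9$-list-colourable, with an edge-width bound linear in the genus.

As far as we know, the analogue of Theorem \ref{thm:DKK} for locally planar graphs has not been determined for any surface other than the sphere. We determine it for all of them.

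\begin{thm}\label{thm:main}
Let $G$ be a graph embedded in a surface of genus $g$.
\begin{enumerate}[(a)]
\item If $g\leq 1$, then $\col(G)\leq 8$.
\item If $g=2$, then $\col(G)\leq 9$.
\item If $g\geq 3$ and $\ew(G)\geq 50000\ln g$, then $\col(G)\leq 9$.
\end{enumerate}
\end{thm}

We have not tried to optimize the constant $50000$. Apart from this constant, the theorem cannot be improved.

\begin{thm}\label{thm:lower}
Let $\Sigma$ be a surface of genus $g$.
\begin{enumerate}[(a)]
\item For every $\rho$, there is a graph $G$ embedded in $\Sigma$ with $\ew(G)\geq\rho$ such that $\col(G)\geq 8$, and such that $\col(G)\geq 9$ if $g\geq2$.
\item If $g\geq 9^4$, there is a graph $G$ embedded in $\Sigma$ with $\ew(G)\geq \log_9 g-2$ and $\col(G)\geq 10$.
\end{enumerate}
\end{thm}

Observation \ref{obs:deg} gives the following consequence.

\begin{cor}\label{cor:deg}
Projective-planar graphs are degenerately $8$-list-colourable. Graphs on the torus or the Klein bottle are degenerately $9$-list-colourable, as are graphs embedded with edge-width at least $50000\ln g$ in a surface of genus $g\geq3$.
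\end{cor}

This strengthens the theorem of \cite{PSV} in two respects: the colouring is degenerate and not only acyclic, and the edge-width is logarithmic and not linear. Table \ref{tab:results} collects the bounds.

\begin{table}[H]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
Graph Class & Two-Colouring Number & Degenerate List & Source\\
\hline\hline
Planar & $=8$ & $\leq 8$ & \cite{DKK}\\
\hline
Projective-planar & $\mathbf{=8}$ & $\mathbf{\leq 8}$ & \textbf{this paper}\\
\hline
Torus or Klein bottle & $\mathbf{=9}$ & $\mathbf{\leq 9}$ & \textbf{this paper}\\
\hline
Locally planar, genus at least $3$ & $\mathbf{=9}$ & $\mathbf{\leq 9}$ & \textbf{this paper}\\
\hline
\end{tabular}
\caption{The largest two-colouring number in each class, and the resulting bound for degenerate list colouring.}
\label{tab:results}
\end{table}

We do not claim that Corollary \ref{cor:deg} is sharp, and our results leave Borodin's conjecture open. By Theorem \ref{thm:lower}, the next statement cannot be obtained from Observation \ref{obs:deg}, but we expect it to hold.

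\begin{conj}
For every surface, all graphs embedded in it with sufficiently large edge-width are degenerately $8$-list-colourable.
\end{conj}

\vskip 3mm
\noindent\textbf{Outline of Paper.}
Section \ref{sec:overview} describes the method and reduces Theorem \ref{thm:main} to a technical statement, which is proved in Section \ref{sec:proof}. There, Subsection \ref{subsec:topology} constructs an auxiliary map, Subsection \ref{subsec:reducibility} lists its reducible configurations, and Subsection \ref{subsec:discharging} contains two discharging arguments. Theorem \ref{thm:lower} is proved in Section \ref{sec:lower}.

\section{Proof Overview}\label{sec:overview}

We build the ordering from its beginning, removing a few vertices at a time. A removed vertex is not forgotten, since its remaining neighbours will reach one another through it. We therefore insist that it has at most four remaining neighbours. This invariant, the classification of vertices by degree and by incident quadrilaterals, and the removal of paths of vertices of degree six (Lemma \ref{lem:paths}) follow the approach of Dvo\v{r}\'ak, Kabela, and Kaiser \cite{DKK}. We do not use Theorem \ref{thm:DKK} itself.

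Two difficulties arise outside the sphere. The first is that Euler's formula need not supply any vertex of negative charge, so we must also make progress in regions that look like the triangular lattice. There we remove the six neighbours of a vertex. This costs one more than the planar reductions, and the loss is unavoidable by Theorem \ref{thm:lower}. In the projective plane we avoid the loss by discharging to whole clusters of vertices, and the Euler characteristic of a cluster controls how much it receives.

The second difficulty is that new edges may create short non-contractible cycles. Postle, Smith-Roberge, and Vicenzo \cite{PSV} handle this by using a second kind of edge, which has length two and imposes a weaker constraint. Here that part is played by the paths of length two through removed vertices: their ends reach each other, but nothing further is reached along them. We measure all distances with these paths in place, and we discard all other auxiliary edges after each step. A logarithmic edge-width then suffices, by an exponential growth argument of the kind developed by Postle and Thomas \cite{PT}.

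\begin{definition}
A set $R\subseteq V(G)$ is \emph{thin} if every vertex outside $R$ has at most four neighbours in $R$.
\end{definition}

\begin{definition}\label{def:removable}
Let $R$ be thin. A non-empty sequence $x_1,\dots,x_m$ of distinct vertices of $R$ is \emph{$k$-removable} if the following hold for each $i$.
\begin{enumerate}[(i)]
\item The vertex $x_i$ has at most four neighbours in $R\setminus\{x_1,\dots,x_m\}$.
\item At most $k$ vertices of $R\setminus\{x_1,\dots,x_i\}$ are adjacent to $x_i$ or share with $x_i$ a neighbour in $(V(G)\setminus R)\cup\{x_1,\dots,x_{i-1}\}$.
\end{enumerate}
\end{definition}

Our technical theorem allows a set $X$ of vertices that may not be removed.

\begin{thm}\label{thm:technical}
Let $G$ be a connected graph embedded in a surface of genus $g$. Let $R$ be a thin set such that $V(G)\setminus R$ is independent, and let $X$ be a proper subset of $R$.
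\begin{enumerate}[(i)]
\item If $R\setminus X$ contains no $8$-removable sequence, then $|R|\leq 1512(|X|+g-2)$.
\item If $g\leq 1$, then $R$ contains a $7$-removable sequence.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem \ref{thm:main}, assuming Theorem \ref{thm:technical}]
Let $k=7$ in case (a), and $k=8$ otherwise. The set $V(G)$ is thin, and deleting a removable sequence from a thin set leaves a thin set. It therefore suffices to find a $k$-removable sequence in every non-empty thin set $R$: concatenating such sequences gives an ordering in which each vertex reaches at most $k$ others.

Suppose $R$ contains no such sequence, and fix $v\in R$. Delete from $G$ all edges with neither end in $R$, and let $H$ be the component containing $v$. Put $R^*=R\cap V(H)$. A sequence that is removable from $R^*$ in $H$ is removable from $R$ in $G$. Thus Theorem \ref{thm:technical}, with $X=\emptyset$, gives a contradiction in case (a), and gives
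\begin{equation}\label{eq:size}
|R^*|\leq 1512(g-2)
\end{equation}
in the other cases. This is a contradiction in case (b).

In case (c), let $j=\lceil 12000\ln g\rceil$, so that $\ew(G)>4j+1$. For $0\leq i\leq j$, let $H_i$ be the subgraph of $H$ induced by the vertices at distance at most $2i$ from $v$ in $H$, and let $R_i=R\cap V(H_i)$. The fundamental cycles of a breadth-first search tree of $H_i$ rooted at $v$ have length at most $4i+1$, so they are contractible. Hence $H_i$ lifts to the universal cover of the surface, and so is planar.

For $i\geq1$, every path of length at most two in $H$ that starts in $R_{i-1}$ lies in $H_i$. Consequently a sequence in $R_{i-1}$ that is $8$-removable from $R_i$ in $H_i$ is also $8$-removable from $R$ in $G$. Applying Theorem \ref{thm:technical}(i) to $H_i$ with genus $0$ and $X=R_i\setminus R_{i-1}$, we obtain $|R_i|\leq 1512(|R_i|-|R_{i-1}|)$. Thus $|R_i|\geq e^{1/1512}|R_{i-1}|$. Since $|R_0|=1$ and $g\geq 3$,
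\[
|R^*|\geq |R_j|\geq e^{j/1512}\geq g^{7.9}\geq 3^{6.9}g>1512g,
\]
contrary to \eqref{eq:size}.
\end{proof}

\section{Proof of Theorem \ref{thm:technical}}\label{sec:proof}

We first deduce the theorem from the lemmas of the three subsections below.

\begin{proof}[Proof of Theorem \ref{thm:technical}]
If $|R|\leq5$, any one vertex of $R\setminus X$ forms a $7$-removable sequence, and both statements hold. Otherwise, let $M$ be the map on $R$ given by Lemma \ref{lem:map}. By Observation \ref{obs:transfer}, every $k$-reducible sequence of $M$ is $k$-removable from $R$. Statement (i) now follows from Lemma \ref{lem:discharge8}, and statement (ii) from Lemma \ref{lem:discharge7}.
\end{proof}

\subsection{A Topological Lemma}\label{subsec:topology}

In this paper, a \emph{map} is a connected loopless multigraph with at least three vertices, cellularly embedded in a surface so that every face has length three or four. Its genus is the genus of that surface. Parallel edges are allowed, and a $4$-face may visit a vertex twice.

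\begin{lemma}\label{lem:map}
Let $G$, $g$, and $R$ be as in Theorem \ref{thm:technical}, with $|R|\geq3$. There is a map $M$ of genus at most $g$ with vertex-set $R$ such that
\begin{enumerate}[(i)]
\item vertices of $R$ that are adjacent in $G$ are adjacent in $M$, and
\item vertices of $R$ with a common neighbour in $V(G)\setminus R$ lie on a common face of $M$.
\end{enumerate}
\end{lemma}

\begin{proof}
As $G$ is connected, we may assume its embedding is cellular, at the cost of decreasing the genus. Each vertex $u\notin R$ has between one and four neighbours, all in $R$. If $u$ has one neighbour, delete $u$. If it has two, suppress $u$. If it has three or four, join each two consecutive neighbours by a new edge running alongside their edges to $u$, and then delete $u$; its neighbours now form the boundary of a face. The result is a connected, loopless, cellularly embedded multigraph on $R$ that satisfies (i) and (ii).

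Since $|R|\geq3$, a face of length less than three is bounded by two parallel edges. While there is such a face, delete one of its edges. This changes neither the adjacency relation nor the sequence of vertices on any other face.

Finally, suppose a face has boundary walk $y_1\dots y_\ell$ with $\ell\geq5$. If $y_i\neq y_{i+2}$ for some $i$ (indices modulo $\ell$), add the edge $y_iy_{i+2}$ inside it. Otherwise $\ell$ is even and the walk alternates between two vertices, and we add the edge $y_1y_4$. In both cases we create no loop, and we replace the face by two shorter faces of length at least three. We repeat this until we have a map. The faces that witness (ii) for vertices $u$ of degree three or four are never split.
\end{proof}

For a vertex $x$ of a map, $N(x)$ is its set of neighbours and $d(x)$ is its degree, counting parallel edges. The vertex has $d(x)$ \emph{corners}, one between each two consecutive edges. Let $b(x)$ be the number of these corners that lie in $4$-faces, and call $x$ a \emph{$(d(x),b(x))$-vertex}. Put
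\[
w(x)=d(x)+b(x)\qquad\text{and}\qquad \mu(x)=d(x)+\tfrac12 b(x)-6 .
\]
We call $\mu(x)$ the \emph{charge} of $x$. If a map of genus $g$ has $n$ vertices, $e$ edges, and $f_i$ faces of length $i$, then $2e=3f_3+4f_4$, and so Euler's formula gives
\begin{equation}\label{eq:euler}
\sum_x\mu(x)=2e-6n+2f_4=6(e-n-f_3-f_4)=6(g-2).
\end{equation}

\begin{definition}
A vertex is \emph{light} if it is a $(5,0)$- or $(5,1)$-vertex, and \emph{rich} if its charge is positive.
\end{definition}

Thus a vertex of degree at least five is light, is rich, or is a $(5,2)$- or $(6,0)$-vertex. The rich vertices are those of degree at least seven, those of degree six with $b\geq1$, and those of degree five with $b\geq3$.

\subsection{Reducible Configurations}\label{subsec:reducibility}

Let $M$ be a map, and let $A(x)$ be the set of vertices other than $x$ that share a face with $x$. Then $|A(x)|\leq w(x)$.

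\begin{definition}
Let $x_1,\dots,x_m$ be a non-empty sequence of distinct vertices of $M$. Let $P_i=N(x_i)\cap\{x_1,\dots,x_{i-1}\}$ and
\[
W_i=A(x_i)\cup\bigcup_{y\in P_i}N(y).
\]
The \emph{cost} of $x_i$ is $|W_i\setminus\{x_1,\dots,x_i\}|$. The sequence is \emph{$k$-reducible} if each of its vertices has cost at most $k$ and has at most four neighbours outside the sequence.
\end{definition}

For the map of Lemma \ref{lem:map}, every vertex counted in Definition \ref{def:removable}(ii) belongs to $W_i$, and neighbours within $R$ remain neighbours in $M$. This gives the following.

\begin{obs}\label{obs:transfer}
A $k$-reducible sequence of the map in Lemma \ref{lem:map} is $k$-removable from $R$ in $G$.
\end{obs}

Most of our cost estimates come from the next lemma, which we use without further reference.

\begin{lemma}\label{lem:cost}
If every vertex of $P_i$ has degree at least three, then the cost of $x_i$ is at most
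\[
w(x_i)+\sum_{y\in P_i}\bigl(d(y)-3\bigr)-\bigl|W_i\cap\{x_1,\dots,x_{i-1}\}\bigr|.
\]
\end{lemma}

\begin{proof}
Let $y\in P_i$. Consider an edge $yx_i$ and the two edges next to it in the rotation at $y$. All three lie on faces incident with $x_i$, so their other ends are in $A(x_i)\cup\{x_i\}$. Hence at most $d(y)-3$ neighbours of $y$ lie outside this set. It follows that $|W_i\setminus\{x_i\}|\leq w(x_i)+\sum_{y\in P_i}(d(y)-3)$, and the earlier vertices of the sequence do not count towards the cost.
\end{proof}

In the next two lemmas we fix $X\subseteq V(M)$, call the vertices outside $X$ \emph{free}, and assume that no $8$-reducible sequence consists of free vertices.

\begin{lemma}\label{lem:basic}
The following hold.
\begin{enumerate}[(i)]
\item A free vertex $x$ with $w(x)\leq8$ has at least five distinct neighbours. In particular, free vertices have degree at least five, and free light vertices are not incident with parallel edges.
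\item There are no adjacent free vertices $x,y$ of degree five with $w(x)\leq7$ and $w(y)\leq8$.
\item A free vertex $y$ with $d(y)=6$ and $b(y)\leq2$ has at most one free light neighbour.
\item If a free $(7,0)$-vertex $y$ has three free light neighbours, then all three are $(5,1)$-vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
If (i) fails, then $x$ alone is an $8$-reducible sequence. Note that $d(x)\leq4$ implies $w(x)\leq8$.

If (ii) fails, then in the sequence $y,x$ the costs are at most $8$ and $7+2-1=8$, and each vertex has at most four neighbours outside the sequence. So the sequence is $8$-reducible. In particular, no two free light vertices are adjacent.

For (iii), suppose $x_1$ and $x_2$ are free light neighbours of $y$. In the sequence $y,x_1,x_2$, the cost of $y$ is at most $8$, and each $x_i$ has cost at most $6+3-1=8$.

For (iv), suppose $x_1,x_2,x_3$ are free light neighbours of $y$ and $b(x_1)=0$. In the sequence $y,x_1,x_2,x_3$, the cost of $y$ is at most $7$, and that of $x_1$ is at most $5+4-1=8$. Each of $x_2$ and $x_3$ has cost at most $6+4-2=8$, since both $y$ and $x_1$ lie in its set $W$.

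In both of the last two sequences, every vertex has at most four neighbours outside the sequence. Both are therefore $8$-reducible, a contradiction.
\end{proof}

\begin{lemma}\label{lem:flat}
The following hold.
\begin{enumerate}[(i)]
\item No $3$-face consists of a free light vertex and two free $(6,0)$-vertices.
\item Every free $(6,0)$-vertex has a neighbour that is not a free $(6,0)$-vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T=\{x,y,z\}$ be the vertex-set of a $3$-face, where all three vertices are free, $y$ and $z$ are $(6,0)$-vertices, and $x$ is light or a $(6,0)$-vertex. Let $S$ be the set of vertices outside $T$ with a neighbour in $T$. In the sequence $x,y,z$, each vertex has at most four neighbours outside $T$. The costs of $x$ and $y$ are at most $6$ and $6+3-1=8$. Since $A(z)=N(z)$, the cost of $z$ is at most $|S|$. The sequence is not $8$-reducible, so $|S|\geq9$.

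Apart from the sides of the face, there are $d(x)+6$ edge-ends at vertices of $T$. Each side of the face has a $(6,0)$-vertex as an end, so the face across it is a triangle. The other two sides of that triangle give a pair of these edge-ends that lead to the same vertex. The three pairs obtained in this way are disjoint, and so
\[
|S|\leq d(x)+6-3=d(x)+3.
\]
This proves (i). It also shows that when $d(x)=6$, all twelve edge-ends lead to vertices outside $T$, and that two of them lead to the same vertex only if they form one of the three pairs.

For (ii), let $v$ be a free $(6,0)$-vertex, and suppose that its edges lead, in cyclic order, to free $(6,0)$-vertices $x_1,\dots,x_6$. We read indices modulo $6$. The previous paragraph applies to each face $vx_ix_{i+1}$. No pair consists of two edge-ends at $v$, so $x_1,\dots,x_6$ are distinct.

Suppose $x_i$ is adjacent to $x_j$, where $j\notin\{i-1,i,i+1\}$. For the face $vx_ix_{i+1}$, the edges $vx_j$ and $x_ix_j$ must then form a pair. However, the pair at $v$ and $x_i$ leads to $x_{i-1}$, a contradiction. Hence $x_1\dots x_6$ is an induced cycle in the underlying simple graph.

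In the sequence $x_1,\dots,x_6$, each vertex has at most four neighbours outside the sequence. The cost of $x_1$ is at most $6$, and each of $x_2,\dots,x_5$ has cost at most $6+3-1=8$. Finally, $P_6=\{x_1,x_5\}$ and $W_6$ contains $x_1,x_2,x_4,x_5$, so the cost of $x_6$ is at most $6+3+3-4=8$. The sequence is $8$-reducible, a contradiction.
\end{proof}

For the projective plane we need only the following configurations.

\begin{lemma}\label{lem:paths}
Suppose $M$ has no $7$-reducible sequence.
\begin{enumerate}[(i)]
\item Every vertex of degree at most four is a $(4,4)$-vertex.
\item There is no path $x_1\dots x_m$ with $m\geq2$ in which $x_1$ is light or a $(5,2)$-vertex, $x_m$ is light, and all other vertices are $(6,0)$-vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
Any other vertex $x$ of degree at most four has $w(x)\leq7$, and so forms a $7$-reducible sequence by itself.

For (ii), take a shortest such path. It is induced, and each of its vertices has at most four neighbours outside it. The cost of $x_1$ is at most $7$, and that of $x_2$ is at most $6+2-1=7$. For $i\geq3$, the set $W_i$ contains $x_{i-1}$ and $x_{i-2}$, so the cost of $x_i$ is at most $6+3-2=7$. Hence $x_1,\dots,x_m$ is $7$-reducible, a contradiction.
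\end{proof}

\subsection{Discharging}\label{subsec:discharging}

\begin{lemma}\label{lem:discharge8}
Let $M$ be a map of genus at most $g$, and let $X\subseteq V(M)$. If $V(M)\setminus X$ contains no $8$-reducible sequence, then $|V(M)|\leq1512(|X|+g-2)$.
\end{lemma}

\begin{proof}
Call a vertex a \emph{donor} if it is rich or belongs to $X$. By Lemma \ref{lem:basic}(i), every other vertex is a free light vertex, a free $(5,2)$-vertex, or a free $(6,0)$-vertex. Each vertex $x$ starts with charge $\mu(x)$, and there is one rule.

\paragraph{Discharging Rule.} Each donor sends $\frac13$ to each adjacent free $(5,0)$-vertex, and $\frac16$ to each adjacent free $(5,1)$-vertex.

\paragraph{Case 1: $x$ is not a donor.} If $x$ is not light, its charge remains $0$. Suppose $x$ is light. It has five distinct neighbours, and by Lemma \ref{lem:basic}(ii), each of them is a donor or a free $(6,0)$-vertex. If two consecutive neighbours were free $(6,0)$-vertices, the face between them at $x$ would be a triangle, contrary to Lemma \ref{lem:flat}(i). Hence $x$ is adjacent to at least three donors, and its final charge is non-negative.

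\paragraph{Case 2: $y$ is free and rich.} Write $d=d(y)$ and $b=b(y)$, and let $\ell$ be the number of free light neighbours of $y$. We claim that $y$ finishes with charge at least $d/42$.

By Lemma \ref{lem:basic}(ii), at a corner of $y$ that lies in a $3$-face, at most one of the two edges leads to a free light vertex. Every edge at $y$ borders two corners, so $2\ell\leq d+b$. Every edge at a light vertex lies on a $3$-face, so also $\ell\leq d-b$. The claim now follows from the table below. In its last two rows we use that $\mu(y)-\ell/3\geq \frac56d+\frac13b-6$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|c|}
\hline
Type of $y$ & Bound on what $y$ sends & Final charge at least\\
\hline\hline
$d=5$, $b=3$ & $\ell=0$, by Lemma \ref{lem:basic}(ii) & $1/2$\\
$d=5$, $b\geq4$ & $\ell\leq d-b\leq1$ & $2/3$\\
$d=6$, $b\in\{1,2\}$ & $\ell\leq1$, by Lemma \ref{lem:basic}(iii) & $1/6$\\
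$d=6$, $b\geq3$ & $\ell\leq d-b\leq3$ & $1/2$\\
$d=7$, $b=0$ & at most $2/3$, by $\ell\leq3$ and Lemma \ref{lem:basic}(iv) & $1/3$\\
$d=7$, $b\geq1$ & $\ell\leq(d+b)/2$ & $1/6$\\
$d\geq8$ & $\ell\leq(d+b)/2$ & $d/12$\\
\hline
\end{tabular}
\end{center}

\paragraph{Case 3: $y\in X$.} The final charge of $y$ is at least $d(y)-6-d(y)/3\geq d(y)/42-6$.

\medskip
Let $D$ be the sum of the degrees of the donors. By \eqref{eq:euler} and the three cases, $D/42-6|X|\leq6(g-2)$. That is,
\[
D\leq252(|X|+g-2).
\]

It remains to show that $|V(M)|\leq6D$. There are at most $D$ donors, and at most $D$ other vertices are adjacent to donors. By Case 1, the latter include all free light vertices. They also include every free $(5,2)$-vertex $x$. Indeed, a neighbour of $x$ along a $4$-face is not a $(6,0)$-vertex, and so is a donor by Lemma \ref{lem:basic}(ii).

Each vertex not yet counted is therefore a free $(6,0)$-vertex with no adjacent donor. By Lemma \ref{lem:flat}(ii), it is adjacent to a non-donor of degree five. There are at most $D$ non-donors of degree five, and each has at most four neighbours that are not donors. So at most $4D$ vertices remain, as required.
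\end{proof}

\begin{lemma}\label{lem:discharge7}
Every map of genus at most one has a $7$-reducible sequence.
\end{lemma}

\begin{proof}
Suppose $M$ is a counterexample. By Lemma \ref{lem:paths}(i), only light vertices have negative charge. Consider the subgraph induced by the light vertices and the $(6,0)$-vertices. A \emph{cluster} is the vertex-set of a component of this subgraph that contains a light vertex.

By Lemma \ref{lem:paths}(ii), a cluster contains exactly one light vertex and is adjacent to no $(5,2)$-vertex. Every edge with an end in a cluster lies on a $3$-face, so a cluster is adjacent to no $(4,4)$-vertex either. Hence every vertex outside a cluster that has a neighbour in it is rich. Note also that a $3$-face meets at most one cluster.

\paragraph{Discharging Rule.} For each $3$-face that meets a cluster $Q$, each vertex of the face outside $Q$ sends $\frac1{10}$ to $Q$.

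\medskip
A rich vertex $y$ sends at most $(d(y)-b(y))/10$. It therefore keeps at least $\frac9{10}d(y)+\frac35b(y)-6$, which is non-negative for every type of rich vertex.

Fix a cluster $Q$ with light vertex $x$, and let $\sigma=1+b(x)$. The initial charge of $Q$ is $-1$ if $\sigma=1$, and $-\frac12$ if $\sigma=2$. Let $q=|Q|$, let $e$ be the number of edges with both ends in $Q$, and let $t_i$ be the number of $3$-faces with exactly $i$ corners in $Q$. We say that such a face has \emph{type $i$}. The cluster receives $p/10$, where $p=2t_1+t_2$. Its final charge is thus non-negative provided that $p\geq10$, or that $\sigma=2$ and $p\geq5$.

The vertices of $Q$ have only $\sigma-1\leq1$ corners in $4$-faces altogether. So every edge with both ends in $Q$ has a $3$-face on each side. Counting sides of edges and corners of $3$-faces gives
\[
2e=3t_3+t_2\qquad\text{and}\qquad 6q-\sigma=3t_3+2t_2+t_1 .
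\]
Let $F$ be a small closed regular neighbourhood of the union of $Q$, these $e$ edges, and the faces of type $3$. It is a connected compact surface with Euler characteristic $\chi=q-e+t_3$. The two identities give $6\chi=t_1-t_2+\sigma$, and hence
\begin{equation}\label{eq:p}
p=3t_2+12\chi-2\sigma=3t_1-6\chi+\sigma .
\end{equation}

\paragraph{Case 1: $\chi\geq1$.} By \eqref{eq:p}, $p\geq12-2\sigma$, which is enough.

\paragraph{Case 2: $\chi\leq0$ and $F$ is orientable.} An orientable subsurface of the sphere or the projective plane has no handles, so $F$ has $2-\chi\geq2$ boundary curves. Each boundary curve alternately crosses edges that leave $Q$ and faces that have corners both in and outside $Q$. Each such face is crossed exactly once in total. Call a boundary curve \emph{ordinary} if it crosses no $4$-face.

We claim that an ordinary curve crosses at least two faces of type $1$ or at least seven faces of type $2$. Follow the curve, and record the end outside $Q$ of each edge that it crosses. This end stays the same across a face of type $2$. It changes across a face of type $1$, because $M$ has no loops. So the curve does not cross exactly one face of type $1$. If it crosses none, then it runs around a single rich vertex $y$, all of whose corners lie in faces of type $2$. Then $b(y)=0$ and so $d(y)\geq7$. This proves the claim.

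If $\sigma=2$, there is at least one ordinary curve. Either $t_2\geq7$ and so $p\geq7$, or $t_1\geq2$ and so $p\geq8$ by \eqref{eq:p}. If $\sigma=1$, there are at least two ordinary curves. If each of two such curves crosses at least two faces of type $1$, then $t_1\geq4$ and $p\geq13$ by \eqref{eq:p}. Otherwise one of them contributes at least $7$ to $p$ and the other at least $4$, so $p\geq11$. In each case the final charge of $Q$ is non-negative.

\paragraph{Case 3: $\chi\leq0$ and $F$ is non-orientable.} Here $F$ contains a one-sided simple closed curve. The surfaces $F$ of distinct clusters can be chosen disjoint, and any two one-sided curves in the projective plane intersect. So this case holds for at most one cluster, whose final charge is at least $-1$.

\medskip
The total charge is therefore at least $-1$. By \eqref{eq:euler} it is at most $-6$, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

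\begin{lemma}\label{lem:lower}
Let $G$ be a graph with minimum degree $\delta\geq1$ in which any two vertices have at most two common neighbours. If $d(x)+d(y)\geq s$ for every edge $xy$, then $\col(G)\geq1+\min\{s-4,\,2\delta-3\}$.
\end{lemma}

\begin{proof}
Given an ordering, let $y$ be the first vertex that has an earlier neighbour. The vertices before $y$ form an independent set. Hence if $x$ is an earlier neighbour of $y$, then all other neighbours of $x$ come after $y$, and $y$ reaches them.

If $x$ is the only earlier neighbour of $y$, then $y$ reaches every vertex of $(N(x)\cup N(y))\setminus\{x,y\}$. There are at least $d(x)+d(y)-4\geq s-4$ of these. If $y$ has another earlier neighbour $x'$, then $y$ reaches every vertex of $(N(x)\cup N(x'))\setminus\{y\}$. There are at least $2\delta-3$ of these.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
For (a), we start with a decomposition $T$ of $\Sigma$ into triangles, possibly with loops and parallel edges. For the sphere we take the icosahedron, and for the projective plane its antipodal quotient. If $g\geq2$, we represent $\Sigma$ in the standard way as a $2g$-gon whose corners are all identified, and we triangulate the polygon by diagonals. In this last case $T$ has a single vertex, of degree $6(g-1)\geq6$.

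Let $T_m$ be obtained by cutting each triangle of $T$ regularly into $m^2$ triangles. The old vertices keep their degrees, and the new vertices have degree six. Give each triangle of $T$ the metric of a unit equilateral triangle. Non-contractible closed curves then have length bounded away from zero, while the edges of $T_m$ have length $1/m$. Hence $\ew(T_m)\geq\rho$ for large $m$.

Moreover, for large $m$ each ball of radius two in $T_m$ is a piece of the triangular lattice, or of the cone formed by at least five $60^\circ$ sectors of that lattice around one vertex. So $T_m$ is simple, no two old vertices are adjacent, and no two vertices have three common neighbours. Lemma \ref{lem:lower} applies with $(\delta,s)=(5,11)$ if $g\leq1$, and with $(\delta,s)=(6,12)$ if $g\geq2$. It gives $\col(T_m)\geq8$ and $\col(T_m)\geq9$, respectively.

For (b), let $\ell=\lfloor\log_9g\rfloor-1\geq3$. By a theorem of Erd\H{o}s and Sachs \cite{ES}, there is a connected $9$-regular graph $G$ with girth at least $\ell$ and at most $9^\ell$ vertices. It has fewer than $9^{\ell+1}\leq g$ edges, so by Euler's formula any cellular orientable embedding of $G$ has genus less than $g$. After adding handles or crosscaps, we obtain an embedding of $G$ in $\Sigma$. Its edge-width is at least the girth, and so at least $\log_9g-2$. The first vertex of any ordering reaches its nine neighbours, and hence $\col(G)\geq10$.
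\end{proof}

\begin{thebibliography}{99}

\bibitem{Bor76} O.~V. Borodin, \emph{A proof of B.~Gr\"unbaum's conjecture on the acyclic $5$-colorability of planar graphs}, Dokl. Akad. Nauk SSSR, 231 (1976), pp.~18--20.

\bibitem{Bor79} O.~V. Borodin, \emph{On acyclic colorings of planar graphs}, Discrete Math., 25 (1979), pp.~211--236.

\bibitem{CS} G.~Chen and R.~H. Schelp, \emph{Graphs with linearly bounded Ramsey numbers}, J. Combin. Theory Ser. B, 57 (1993), pp.~138--149.

\bibitem{DKM} M.~DeVos, K.~Kawarabayashi, and B.~Mohar, \emph{Locally planar graphs are $5$-choosable}, J. Combin. Theory Ser. B, 98 (2008), pp.~1215--1232.

\bibitem{DKK} Z.~Dvo\v{r}\'ak, A.~Kabela, and T.~Kaiser, \emph{Planar graphs have two-coloring number at most $8$}, J. Combin. Theory Ser. B, 130 (2018), pp.~144--157.

\bibitem{ES} P.~Erd\H{o}s and H.~Sachs, \emph{Regul\"are Graphen gegebener Taillenweite mit minimaler Knotenzahl}, Wiss. Z. Martin-Luther-Univ. Halle-Wittenberg Math.-Natur. Reihe, 12 (1963), pp.~251--257.

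\bibitem{KM} K.~Kawarabayashi and B.~Mohar, \emph{Star coloring and acyclic coloring of locally planar graphs}, SIAM J. Discrete Math., 24 (2010), pp.~56--71.

\bibitem{KMSYZ} H.~Kierstead, B.~Mohar, S.~\v{S}pacapan, D.~Yang, and X.~Zhu, \emph{The two-coloring number and degenerate colorings of planar graphs}, SIAM J. Discrete Math., 23 (2009), pp.~1548--1560.

\bibitem{KT} H.~A. Kierstead and W.~T. Trotter, \emph{Planar graph coloring with an uncooperative partner}, J. Graph Theory, 18 (1994), pp.~569--584.

\bibitem{MS} B.~Mohar and S.~\v{S}pacapan, \emph{Degenerate and star colorings of graphs on surfaces}, European J. Combin., 33 (2012), pp.~340--349.

\bibitem{MT} B.~Mohar and C.~Thomassen, \emph{Graphs on Surfaces}, Johns Hopkins University Press, 2001.

\bibitem{PSV} L.~Postle, E.~Smith-Roberge, and M.~Vicenzo, \emph{Acyclic list colouring locally planar graphs}, arXiv:2412.09410, 2024.

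\bibitem{PT} L.~Postle and R.~Thomas, \emph{Hyperbolic families and coloring graphs on surfaces}, Trans. Amer. Math. Soc. Ser. B, 5 (2018), pp.~167--221.

\bibitem{Rau} D.~Rautenbach, \emph{A conjecture of Borodin and a coloring of Gr\"unbaum}, J. Graph Theory, 58 (2008), pp.~139--147.

\bibitem{Tho} C.~Thomassen, \emph{Five-coloring maps on surfaces}, J. Combin. Theory Ser. B, 59 (1993), pp.~89--105.

\end{thebibliography}
\end{document}
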